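\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\PSL}{\operatorname{PSL}(2,\mathbb R)}
\newcommand{\cF}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Non-ergodic partially hyperbolic flows without compact leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hertz--Hertz--Ures ergodicity conjecture does not extend to
flows in dimension four: there are conservative partially hyperbolic flows
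with no compact accessibility class whose ergodic components are lakes of
Wada. More generally, every smooth action of a finitely generated group on a
closed manifold gives the accessibility classes of such a flow in some
dimension.
\end{abstract}

\maketitle

\section{Introduction}

A volume preserving $C^2$ Anosov diffeomorphism is ergodic. A partially
hyperbolic one need not be, and it is a basic problem to find out what can go
wrong. In dimension three, Rodriguez Hertz, Rodriguez Hertz and Ures
conjectured that ergodicity can fail only if there is a torus tangent to
$E^s\oplus E^u$ \cite{hhu,chhu}. This was established by Fenley and Potrie
\cite{fp1,fp2}; see \cite{fu} for recent progress on the dissipative version.
Combined with the work of Hammerlindl \cite{ha}, their result shows that every
non-ergodic example has a \emph{periodic} torus of this kind. Compact leaves
also account for all non-ergodicity in the open families of
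higher-dimensional systems with one-dimensional center studied in \cite{ha},
where it is asked whether the non-ergodic partially hyperbolic systems can be
described in general.

The next case is that of partially hyperbolic \emph{flows} on
$4$-manifolds, with one stable direction, one unstable direction, and one
center direction besides that of the generator $F$. Call a closed
$3$-manifold tangent to $E^s\oplus\RR F\oplus E^u$ an
\emph{$su$-hypersurface}. The suspension of a periodic torus tangent to
$E^s\oplus E^u$ is an $su$-hypersurface, so the results above say that a
conservative suspension flow without $su$-hypersurfaces is ergodic. It is
natural to ask whether the same holds for all flows. We show that it does not.

\begin{theorem}\label{main}
For every $k\ge2$ there is a $C^\infty$ conservative partially hyperbolic
flow on a closed $4$-manifold $M$, with $\dim E^s=\dim E^u=1$, such that:
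\begin{enumerate}
\item the flow and its time-one map have exactly $k$ ergodic components,
and up to null sets these are connected open sets $U_1,\dots,U_k$;
\item the sets $U_i$ all have the same boundary, which is locally the product
of $\RR^3$ and a Cantor set;
\item the only non-empty, compact, locally connected, $su$-saturated subset
of $M$ is $M$ itself. In particular, there is no $su$-hypersurface and no
compact accessibility class.
\end{enumerate}
\end{theorem}

Theorem \ref{main} comes from a general realization result. Note that the
group below is not assumed to preserve any measure.

\begin{theorem}\label{realization}
Let $N$ be a closed connected manifold and $G\subset\diff^\infty(N)$ a
finitely generated group. Then there are a closed hyperbolic surface $S$, a
foliated $N$-bundle $(M,\cF)$ over $T^1S$ with holonomy group $G$, and a
$C^\infty$ conservative flow tangent to $\cF$ whose time-one map $f$ satisfies
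the following.
\begin{enumerate}
\item It is partially hyperbolic and center bunched, with
$\dim E^s=\dim E^u=1$.
\item Its accessibility classes are exactly the leaves of $\cF$.
\item Up to null sets, its invariant measurable sets are exactly the
$\cF$-saturations of the $G$-invariant Borel subsets of $N$.
\end{enumerate}
If $N$ and the elements of $G$ are real analytic, then the flow and the volume
may be taken real analytic.
\end{theorem}

Thus a description of the non-ergodic conservative partially hyperbolic
systems must include one of the smooth group actions that are not ergodic for
the Lebesgue measure class. Two analytic cases deserve a separate statement.

\begin{theorem}\label{analytic}
On closed $4$-manifolds there are real analytic conservative partially
hyperbolic flows of each of the following types.
\begin{enumerate}
\item The flow is not ergodic and satisfies item \textup{(3)} of Theorem
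\ref{main}. Every continuous invariant function is constant, and almost every
ergodic component is carried by a single non-compact accessibility class.
\item The time-one map is ergodic, and its accessibility classes form a
codimension one foliation with no transverse invariant measure.
\end{enumerate}
In both cases the center exponents vanish almost everywhere.
\end{theorem}

The obvious flow on $M$ is the foliated geodesic flow, studied by Bonatti,
G\'omez-Mont and Mart\'inez \cite{bgm}. It cannot serve here: by a theorem of
Alvarez \cite{al}, if it preserves a volume, or just a measure with absolutely
continuous conditionals along both strong foliations, then $G$ preserves a
probability measure. We therefore bend the geodesics, using the distortion of
the transverse volume as an external force. On each leaf the result is a
Gaussian thermostat. The hyperbolicity of thermostats on closed manifolds is
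due to Wojtkowski \cite{wo}, and on a closed surface an Anosov thermostat is
conservative only if the force has a global potential \cite{dp}. Our force has
no global potential, but the volume lost along the leaves is regained across
them. This is a deterministic counterpart of the Metropolis rule \cite{me} for
making a given measure stationary.

For \emph{diffeomorphisms} with one-dimensional center in higher dimensions,
we do not decide whether non-ergodicity forces a compact leaf. We do show that
this question contains a problem about Anosov diffeomorphisms.

\begin{theorem}\label{onedim}
Suppose that a $C^\infty$ conservative Anosov diffeomorphism of a closed
manifold $B$ lifts to a connected regular covering with non-abelian free deck
group, and that the lift commutes with the deck transformations. Then there is
a non-ergodic $C^\infty$ conservative partially hyperbolic diffeomorphism in
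dimension $\dim B+1$, with one-dimensional center, for which $E^s\oplus E^u$
is tangent to a foliation without compact leaves.
\end{theorem}

The conjectural classification of Anosov diffeomorphisms rules out this
hypothesis, but we know of no unconditional argument that does; compare
\cite{hi}. A proof of the ergodicity conjecture for one-dimensional center in
all dimensions would have to supply one.

\section{Preliminaries}

\subsection{Partial hyperbolicity}

A map or flow is \emph{conservative} if it preserves a smooth positive
density.

\begin{definition}
A diffeomorphism $f$ of a closed manifold $M$ is \emph{partially hyperbolic}
if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and
a Riemannian metric such that
\[
\|Df v^s\|<\min\{1,\|Dfv^c\|\},\qquad \max\{1,\|Dfv^c\|\}<\|Dfv^u\|
\]
for all $x\in M$ and all unit vectors $v^\sigma\in E^\sigma_x$. A flow is
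partially hyperbolic if its time-one map is, with a flow-invariant splitting.
\end{definition}

The map $f$ is \emph{center bunched} if, for such a metric, both
$\|Df|E^s_x\|$ and $\|(Df|E^u_x)^{-1}\|$ are smaller than
$(\|Df|E^c_x\|\,\|(Df|E^c_x)^{-1}\|)^{-1}$ at every point. The bundles $E^s$
and $E^u$ are uniquely integrable \cite{bp,hps}. A set is
\emph{$su$-saturated} if it is a union of stable leaves and also a union of
unstable leaves. The \emph{accessibility class} of a point is the smallest
$su$-saturated set containing it.

The Hopf argument shows that an invariant set is essentially saturated by each
of the two strong foliations. Theorem 5.1 of \cite{bw} then gives the
following.

\begin{theorem}[Burns--Wilkinson]\label{bwthm}
Let $f$ be a $C^2$ conservative, center bunched, partially hyperbolic
diffeomorphism. Then the set of Lebesgue density points of any invariant
measurable set is $su$-saturated.
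\end{theorem}

We obtain center bundles from a standard lemma, whose proof we recall.

\begin{lemma}\label{complement}
Let $f$ be a diffeomorphism of a closed manifold, let $E^s\oplus E^u\subset TM$
be a sum of continuous invariant subbundles, and put $Q=TM/(E^s\oplus E^u)$.
Suppose there are $0\le a<b$ and $C>0$ such that for all $n\ge0$
\[
\|Df^n|E^s\|,\ \|Df^{-n}|E^u\|\le Ce^{-bn},\qquad \|Df^{\pm n}|Q\|\le Ce^{an}.
\]
Then $f$ is partially hyperbolic with strong bundles $E^s$ and $E^u$, and
$E^c$ consists of the vectors $v$ with $\|Df^nv\|=O(e^{a|n|})$, $n\in\ZZ$. If
$2a<b$, then $f$ is center bunched.
\end{lemma}

\begin{proof}
Identify $Q$ with any continuous complement of $E^s\oplus E^u$. Let
$A_\sigma$ and $D$ be the maps induced by $Df$ on $E^\sigma$ and $Q$, and let
$B_\sigma:Q\to E^\sigma$ be the off-diagonal blocks. The series
\[
L_u=-\sum_{n\ge0}A_u^{-n-1}B_uD^n,\qquad L_s=\sum_{n\ge1}A_s^{n-1}B_sD^{-n}
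\]
converge uniformly and satisfy $A_\sigma L_\sigma+B_\sigma=L_\sigma D$. Hence
the graph $E^c$ of $L_s+L_u$ is a continuous invariant complement on which
$Df$ is conjugate to $D$. The description of $E^c$ follows. In an adapted
metric we may take $C=1$, after an arbitrarily small change of $a$ and $b$,
and this gives the remaining assertions.
\end{proof}

\subsection{Foliated bundles over hyperbolic surfaces}

Let $S=\HH/\pi$ be a closed oriented hyperbolic surface and let
$\rho:\pi\to G$ be a surjective homomorphism onto a subgroup of
$\diff^\infty(N)$. The associated \emph{foliated bundle} over $T^1S$, with
\emph{holonomy group} $G$, is
\[
M=(T^1\HH\times N)/\pi .
\]
The leaves of $\cF$ are the images of the sets $T^1\HH\times\{z\}$. For a
$G$-invariant set $A\subset N$, write $\hat A$ for the image of
$T^1\HH\times A$. The map $A\mapsto\hat A$ is a bijection onto the collection
of unions of leaves. Locally $\hat A$ is $\RR^3\times A$, so this bijection
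respects open sets, closures, Borel sets and null sets. Compact leaves
correspond to finite orbits, and transverse invariant measures to finite
$G$-invariant measures.

We identify $T^1\HH$ with $\PSL$. Let $X$ generate the geodesic flow, let $V$
generate the rotation of unit vectors, and put $H=[V,X]$. The flow of $H$
transports a vector parallel to itself along the geodesic orthogonal to it.
These three fields are left-invariant, so they descend to a frame of $T\cF$,
and
\begin{equation}\label{brackets}
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=-V .
\end{equation}

\section{Slow holonomy}

A \emph{fiber metric} is a smooth family $(g_p)_{p\in\HH}$ of Riemannian
metrics on $N$ such that $\rho(\gamma):(N,g_p)\to(N,g_{\gamma p})$ is an
isometry for all $\gamma\in\pi$. Fix a smooth positive density $\nu$ on $N$
and write the volume of $g_p$ as $e^{w(p,\cdot)}\nu$. Then
\begin{equation}\label{cocycle}
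w(\gamma p,\rho(\gamma)z)=w(p,z)-\log\operatorname{Jac}_\nu\rho(\gamma)(z).
\end{equation}
We regard $w$ as a function on $T^1\HH\times N$ with $Vw=0$. It need not
descend to $M$. However, the last term of \eqref{cocycle} does not depend on
$p$, so the derivatives of $w$ along the leaves do descend.

\begin{definition}
A fiber metric is \emph{$\eps$-slow} if for every $z\in N$ and every non-zero
$\xi\in T_zN$,
\[
\big\|d_p\log|\xi|_{g_p}\big\|<\eps,\qquad \|d_pw(\cdot,z)\|<\eps,\qquad
\|\Hess_p w(\cdot,z)\|<\eps
\]
at all $p\in\HH$, with norms taken in the hyperbolic metric.
\end{definition}

\begin{proposition}\label{slow}
For every finitely generated $G\subset\diff^\infty(N)$ and every $\eps>0$,
there are $S$ and a surjection $\rho:\pi\to G$ admitting an $\eps$-slow fiber
metric. In the analytic case the fiber metric may be taken analytic.
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ generate $G$, with $r\ge2$. On a surface of
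genus $r$ take disjoint simple closed curves $c_1,\dots,c_r$ with connected
complement. Given $L>1$, choose a hyperbolic metric in which they are very
short geodesics. By the collar lemma \cite{bu}, we may assume that they have
disjoint embedded collars $C_i=\{|t|\le L+1\}$, where $t$ is the signed
distance to $c_i$.

Cut $S$ along the $c_i$, take the product with $N$, and glue back so that
$z\in N$ on the side $t<0$ of $c_i$ is identified with $\gamma_iz$ on the side
$t>0$. This is a flat $N$-bundle over $S$, and its holonomy $\rho$ maps onto
$G$. Fix a metric $g$ on $N$ and use it on all fibers outside the collars.
Over $C_i$, in the flat trivialization extending that of the side $t<0$, put
\[
g_p=(1-\chi(t/L))\,g+\chi(t/L)\,\gamma_i^*g ,
\]
where $\chi:\RR\to[0,1]$ is a fixed smooth function equal to $0$ on
$(-\infty,-1]$ and to $1$ on $[1,\infty)$. These definitions fit together to
give a fiber metric.

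Over $C_i$, the metric $g_p$ depends only on $t/L$, through a compact family
that is independent of $L$. Moreover $\|dt\|=1$ and
$\|\Hess t\|=|\tanh t|\le1$. So the three quantities in the definition are
$O(1/L)$, and it suffices to take $L$ large.

In the analytic case, a fiber metric is a section of an analytic vector bundle
over the compact analytic manifold $(\HH\times N)/\pi$. By Grauert's embedding
theorem \cite{gr} it can be approximated in $C^2$ by analytic sections, and
being $\eps$-slow is a $C^2$-open condition.
\end{proof}

\section{A conservative flow along the leaves}

Fix an $\eps$-slow fiber metric with $\eps\le1/100$, and let $\Omega$ be the
Liouville volume of $T^1\HH$. By \eqref{cocycle}, the density
$m=e^w\,\Omega\otimes\nu$ descends to $M$. Define
\[
F=X+\lambda V,\qquad \lambda=Hw .
\]
This is a nowhere vanishing vector field on $M$, tangent to $\cF$. Let
$\varphi_t$ be its flow and $f=\varphi_1$. Both $F$ and $m$ are analytic if
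the fiber metric is.

\begin{lemma}\label{conservative}
The flow $\varphi_t$ preserves $m$.
\end{lemma}

\begin{proof}
From $Vw=0$ and \eqref{brackets} we get
\begin{equation}\label{key}
V\lambda=VHw=[V,H]w=-Xw .
\end{equation}
The fields $X$ and $V$ preserve $\Omega\otimes\nu$. Therefore
$\dive_mF=Fw+V\lambda=Xw-Xw=0$.
\end{proof}

The function $H\lambda=HHw$ is a second derivative of $w$ along a unit speed
geodesic. So slowness and \eqref{key} give
\begin{equation}\label{small}
|\lambda|<\eps,\qquad |H\lambda|<\eps,\qquad |V\lambda|<\eps .
\end{equation}
Put $U=H+V$ and $W=H-V$. These are the two horocyclic fields.

\begin{lemma}\label{strong}
There are continuous vector fields
\[
Y^u=U+\sigma_uW+a_uF,\qquad Y^s=W+\sigma_sU+a_sF
\]
on $M$, with $|\sigma_u|,|\sigma_s|,|a_u|,|a_s|\le5\eps$, which span
flow-invariant line bundles $E^u$ and $E^s$. For $t\ge0$, the map
$D\varphi_t$ multiplies $Y^u$ by at least $e^{(1-4\eps)t}$ and $Y^s$ by at
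most $e^{-(1-4\eps)t}$.
\end{lemma}

\begin{proof}
By \eqref{brackets},
\[
[F,V]=-H-(V\lambda)V,\qquad [F,H]=-\lambda F-(1+H\lambda-\lambda^2)V .
\]
A vector $aF+yH+qV$ carried by the flow thus satisfies
\[
\dot a=\lambda y,\qquad \dot y=q,\qquad
\dot q=(1+H\lambda-\lambda^2)y+(V\lambda)q .
\]
Write $y=u+s$ and $q=u-s$, so that the vector is $aF+uU+sW$. Then
\begin{equation}\label{linear}
\dot a=\lambda(u+s),\qquad \dot u=u+(\alpha u+\beta s),\qquad
\dot s=-s-(\alpha u+\beta s),
\end{equation}
where $\alpha,\beta=\frac12(H\lambda-\lambda^2\pm V\lambda)$. By
\eqref{small}, $|\alpha|,|\beta|\le2\eps$.

The slope $\sigma=s/u$ obeys
\[
\dot\sigma=-2\sigma-(\alpha+\beta\sigma)(1+\sigma).
\]
For $|\sigma|\le1$, the last term and its derivative in $\sigma$ are both at
most $8\eps$ in absolute value. Hence the interval $|\sigma|\le5\eps$ is
forward invariant, and any two solutions in it approach each other at least as
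fast as $e^{-t}$. It follows that the value at $x$ of the solution vanishing
at $\varphi_{-T}(x)$ converges as $T\to\infty$, uniformly in $x$. The limit
$\sigma_u$ is continuous, is bounded by $5\eps$, and solves the equation along
every orbit.

If $s=\sigma_uu$, then $\dot u/u\ge1-4\eps$. So
$a(t)=\int_{-\infty}^t\lambda(u+s)\,d\tau$ converges, solves the first
equation of \eqref{linear}, and satisfies $|a|\le2\eps|u|/(1-4\eps)$. The
ratio $a_u=a/u$ is a continuous function on $M$, and this defines $Y^u$. The
same argument with time reversed and with $u$ and $s$ exchanged defines $Y^s$.
\end{proof}

\begin{proposition}\label{ph}
The flow $\varphi_t$ is partially hyperbolic with strong bundles $E^s$ and
$E^u$, and $f$ is center bunched.
\end{proposition}

\begin{proof}
We have $T\cF=E^s\oplus\RR F\oplus E^u$. On $T^1\HH\times N$ the lifted flow
does not change $z$, and it moves the base point $p$ at unit speed. Identify
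$TM/T\cF$ with the bundle tangent to the fibers, equipped with the fiber
metric. By slowness, $D\varphi_t$ acts on it with norm at most $e^{\eps|t|}$.

The bundle $Q=TM/(E^s\oplus E^u)$ contains the invariant section $F$, and the
quotient by this section is $TM/T\cF$. So $Df$ is block triangular on $Q$, and
$\|Df^n|Q\|=O\big((1+|n|)e^{\eps|n|}\big)$. Lemma \ref{complement} applies
with $a=2\eps$ and $b=1-4\eps$, and $2a<b$. The description of $E^c$ by growth
rates shows that it is flow-invariant and contains $F$.
\end{proof}

\section{Accessibility classes are leaves}

We use a degree argument, in the spirit of \cite{gps}. The point is that it
takes place inside the leaves, so that the required smallness does not depend
on $S$, $N$ or $G$.

\begin{proposition}\label{classes}
There is a universal constant $\eps_0\in(0,1/100]$ such that if
$\eps\le\eps_0$, then the accessibility classes of $f$ are the leaves of
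$\cF$.
\end{proposition}

\begin{proof}
The strong bundles are tangent to $\cF$, so each class lies in a leaf. As
leaves are connected, it is enough to show that the class of any point
contains a neighborhood of that point in its leaf.

Define $\Psi_0:\RR^3\to\PSL$ by
\[
\Psi_0(a,b,c)=\exp(aU)\exp((1+b)W)\exp(cU)\exp(-W).
\]
Then $\Psi_0(0)$ is the identity. Since $[W,U]=2X$ and $[W,X]=-W$, the partial
derivatives at $0$ are $U$, $W$ and $\operatorname{Ad}(\exp W)U=U+2X-W$. These
are independent. So $\Psi_0$ embeds a closed ball $D$ centered at $0$ onto a
neighborhood of the identity. By degree theory, there is $\delta>0$ such that
the image of any continuous map $D\to\PSL$ that is uniformly $\delta$-close to
$\Psi_0$ contains a neighborhood of the identity.

The fields $Y^u$ and $Y^s$ are continuous, nowhere zero, and tangent to
uniquely integrable line bundles. They therefore generate continuous flows,
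which we lift to flows $\psi^u$ and $\psi^s$ on $\PSL\times N$. Given $(v,z)$,
define $\Psi:D\to\PSL$ by
\[
\psi^s_{-1}\circ\psi^u_c\circ\psi^s_{1+b}\circ\psi^u_a(v,z)
=(v\,\Psi(a,b,c),z).
\]
This map is continuous. By Lemma \ref{strong} and \eqref{small}, the fields
$Y^u$ and $Y^s$ differ from $U$ and $W$ by $O(\eps)$ in a left-invariant
metric, with a universal constant. Gronwall's inequality shows that $\Psi$ is
within $C\eps$ of $\Psi_0$ on $D$, where $C$ is again universal. If
$C\eps<\delta$, then $v\Psi(D)$ contains a neighborhood of $v$. All of
$v\Psi(D)\times\{z\}$ projects into the accessibility class of the projection
of $(v,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
Apply Proposition \ref{slow} with $\eps=\eps_0$. The flow is conservative by
Lemma \ref{conservative}, and items (1) and (2) are Propositions \ref{ph} and
\ref{classes}. Every set $\hat A$ is flow-invariant. Conversely, an
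$f$-invariant measurable set agrees up to a null set with its set of density
points. This is a Borel set, and by Theorem \ref{bwthm} and item (2) it is a
union of leaves. This proves item (3).
\end{proof}

In particular, the flow and its time-one map have the same invariant sets up
to null sets, and so the same ergodic decomposition.

\section{Proof of the main theorem}

From now on $N=S^1=\partial\HH$. For $k\ge1$, let $G_k\subset\PSL$ be a convex
cocompact group uniformizing a torus with $k$ funnels. It is free of rank
$k+1$. We use the following classical facts; see for instance \cite{ni}. The
limit set $\Lambda$ is a Cantor set of Lebesgue measure zero, contained in the
closure of every orbit. The group acts freely and properly discontinuously on
$S^1\setminus\Lambda$. The components of $S^1\setminus\Lambda$, called
\emph{gaps}, form exactly $k$ orbits.

\begin{lemma}\label{nocompact}
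Apply Theorem \ref{realization} to a group $G\subset\diff^\infty(S^1)$
containing some $G_k$. Then the only non-empty, compact, locally connected,
$su$-saturated set is $M$. There is no $su$-hypersurface and no compact
accessibility class, and every continuous $f$-invariant function is constant.
\end{lemma}

\begin{proof}
Such a set is of the form $\hat K$, where $K\subset S^1$ is non-empty,
compact, locally connected and $G$-invariant. Then $K$ has finitely many
components, so its boundary is a finite invariant set. Since $G_k$ has no
finite orbit, $K=S^1$. An $su$-hypersurface is a finite union of compact
leaves. A compact accessibility class corresponds to a closed orbit. Neither
exists, because an orbit is countable and its closure contains $\Lambda$.

By item (3) of Theorem \ref{realization}, an invariant function agrees almost
everywhere with one that is constant on leaves. If it is continuous, then it
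is constant on almost every plaque by Fubini's theorem, and hence on every
plaque. It thus comes from a continuous $G$-invariant function on $S^1$, which
is constant because every orbit closure contains $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose gaps $J_1,\dots,J_k$ of $G_k$, one in each orbit, and put
$O_i=G_kJ_i$. Let $Z_i$ be a $C^\infty$ vector field on $S^1$ which is
non-zero exactly on $J_i$. Let $G$ be generated by $G_k$ and the time-$1$ and
time-$\sqrt2$ maps of $Z_1,\dots,Z_k$. The new generators fix $\Lambda$
pointwise and preserve every gap, so each $O_i$ is $G$-invariant.

The flow of $Z_i$ gives a diffeomorphism from $\RR$ to $J_i$ under which the
two maps become the translations by $1$ and $\sqrt2$. A dense group of
translations is ergodic for Lebesgue measure. So a $G$-invariant measurable
set has zero or full measure in $J_i$, and therefore in $O_i$.

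Apply Theorem \ref{realization} to $G$ and put $U_i=\hat O_i$. These sets are
open, disjoint and invariant. Each is connected, being the image of
$T^1\HH\times J_i$. Their union has full measure, since $\Lambda$ is null, and
$f$ is ergodic on each of them. This proves item (1).

The set $O_i$ is open and closed in $S^1\setminus\Lambda$, and its closure
contains $\Lambda$. Hence $\partial O_i=\Lambda$ and
$\partial U_i=\hat\Lambda$, which proves item (2). Item (3) is Lemma
\ref{nocompact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
For item (1), apply Theorem \ref{realization} and Lemma \ref{nocompact} to
$G=G_1$. Let $\Delta$ be a Borel fundamental domain for $G$ in
$S^1\setminus\Lambda$. Up to a null set, $M$ is
$(T^1\HH/\ker\rho)\times\Delta$, and the invariant $\sigma$-algebra is
generated by the projection to $\Delta$. So the flow is not ergodic, and its
ergodic components are the conditional measures of $m$ on the fibers of this
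projection. Each fiber is a non-compact leaf.

For item (2), take for $G$ a cocompact torsion-free Fuchsian group. It
preserves no probability measure on $S^1$. It is ergodic for the Lebesgue
class, because the Poisson integral of a bounded invariant function descends
to a harmonic function on a closed surface. Now apply Theorem
\ref{realization}.

It remains to compute the center exponents. One is zero and corresponds to
$F$. The other is the exponent $\kappa$ on the line bundle $TM/T\cF$. Since
$N$ is a circle, the length element of $g_p$ is $e^w\nu$, and so $\kappa$ is
the Birkhoff average of $Fw=Xw$. Up to a null set, $E=\{\kappa>0\}$ is a union
of leaves. The rotation of unit vectors by a half turn preserves each leaf and
the measure $m$, and it changes the sign of $Xw$. Therefore
\[
\int_E\kappa\,dm=\int_EXw\,dm=0,
\]
and $E$ is null. The same argument applies to $\{\kappa<0\}$.
\end{proof}

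\section{One-dimensional center}

We finish by proving Theorem \ref{onedim}. Long arcs in a graph take the place
of the collars, and Moser's method \cite{mo} takes the place of the
thermostat.

A non-abelian free group has a subgroup of index two that maps onto
$\Gamma=\ZZ/2*\ZZ/2*\ZZ/2$. After replacing $B$ by a double cover and passing
to an intermediate covering, we may thus assume that the covering
$\tilde B\to B$ has deck group $\Gamma$. Let $\tilde g$ be the lift commuting
with $\Gamma$, and let $\Omega$ now denote the lifted invariant volume. The
Cayley graph $T$ of $\Gamma$ is a trivalent tree, and each of its edges is
reversed by an involution in $\Gamma$.

Choose a smooth $\Gamma$-equivariant partition of unity $(\chi_v)$ on
$\tilde B$, with compact supports, indexed by the vertices of $T$. For an
oriented edge $e$ from $e^-$ to $e^+$, let $h_e$ be the sum of the $\chi_v$
over the vertices on the same side of $e$ as $e^+$. The reversed edge $\bar e$
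has $h_{\bar e}=1-h_e$.

\begin{lemma}\label{flux}
There is a $\Gamma$-equivariant family of smooth compactly supported vector
fields $Z_e$ on $\tilde B$ with $Z_{\bar e}=-Z_e$ and
$\dive_\Omega Z_e=h_e\circ\tilde g-h_e$.
\end{lemma}

\begin{proof}
Since $\tilde g$ commutes with the cocompact group $\Gamma$, the set of
vertices $v$ with $\chi_v(x)\ne0$ or $\chi_v(\tilde gx)\ne0$ has diameter
bounded independently of $x$. So $h_e\circ\tilde g-h_e$ has compact support.
The involution $\tau$ reversing $e$ preserves $\Omega$ and changes the sign of
this function, so its integral is zero. As $\tilde B$ is connected, the
function is the divergence of a compactly supported field $Z$. Put
$Z_e=\frac12(Z-\tau_*Z)$ for one edge in each of the three orbits of oriented
edges, and extend by equivariance.
\end{proof}

\begin{lemma}\label{tree}
For every $\eps>0$ there are a finite index subgroup $\Gamma'\subset\Gamma$, a
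surjection $\rho:\Gamma'\to G_1$, and smooth positive densities $a_v(z)\,dz$
on $S^1$, indexed by the vertices of $T$, such that
$\rho(\gamma)^*(a_{\gamma v}\,dz)=a_v\,dz$ for $\gamma\in\Gamma'$ and
$|\log(a_{e^+}/a_{e^-})|<\eps$ for every edge $e$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the graph formed by two vertices joined by three arcs, each
with an odd number $L$ of edges. Color the $i$-th arc alternately by $i$ and
$i+1$ modulo $3$, starting and ending with $i$. Let the $i$-th generator of
$\Gamma$ exchange the ends of every edge of color $i$ and fix the other
vertices. This defines a right action of $\Gamma$ on the vertices of $\Theta$.
Let $\Gamma'$ be the stabilizer of a vertex.

The orbit map extends to a $\Gamma'$-invariant map $T\to\Theta$ sending each
edge to an edge or a vertex. It lifts to a map from $T$ to the universal cover
$\tilde\Theta$, equivariant under a homomorphism
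$\rho:\Gamma'\to\pi_1(\Theta)$. This homomorphism is onto, since the colors
along a based loop spell an element of $\Gamma'$.

Identify $\pi_1(\Theta)$ with $G_1$, and assign densities equivariantly to the
trivalent vertices of $\tilde\Theta$, making both choices independently of
$L$. Interpolate their logarithms linearly along the arcs and pull back to
$T$. Then $|\log(a_{e^+}/a_{e^-})|=O(1/L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onedim}]
Let $M=(\tilde B\times S^1)/\Gamma'$, with the foliation $\cF$ whose leaves
are the images of the sets $\tilde B\times\{z\}$. The map
$(x,z)\mapsto(\tilde gx,z)$ descends to a diffeomorphism $f_0$ of $M$ that
fixes every leaf. Put $r(x,z)=\sum_v\chi_v(x)a_v(z)$. The density
$m=r\,\Omega\otimes dz$ descends to $M$.

For any vertex $v_0$ we have $r=a_{v_0}+\sum_e(a_{e^+}-a_{e^-})h_e$, the sum
being over the edges pointing away from $v_0$. By Lemma \ref{flux},
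\[
r\circ f_0-r=\dive_\Omega Z,\qquad Z=\sum_e(a_{e^+}-a_{e^-})Z_e .
\]
Each term of the last sum is independent of the orientation of $e$. Put
$r_t=(1-t)r+t\,r\circ f_0$ for $0\le t\le1$. The time-dependent field $-Z/r_t$
descends to $M$ and is tangent to $\cF$. Its flow $\theta_t$ satisfies
$\theta_t^*(r_t\,\Omega\otimes dz)=m$. Hence $f=f_0\circ\theta_1$ preserves
$m$ and fixes every leaf.

Near any point, the sums defining $r_t$ and $Z$ involve only vertices in a set
of uniformly bounded diameter. For small $\eps$, the corresponding numbers
$a_v(z)$ have ratios $1+O(\eps)$. The $\chi_v$ and $Z_e$ do not depend on
$\eps$. It follows that $Z/r_t$ is $O(\eps)$ in the $C^1$ norm along the
leaves. So for small $\eps$, the map $Df|T\cF$ satisfies the cone conditions
of $\tilde g$, and there is a hyperbolic splitting $T\cF=E^s\oplus E^u$ with
rates bounded away from $1$ uniformly in $\eps$.

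On $TM/T\cF$, with the norm $r\,|dz|$, the map $Df$ has norm
$r\circ f/r=1+O(\eps)$. By Lemma \ref{complement}, $f$ is partially hyperbolic
with one-dimensional center. Finally, $G_1$ has no finite orbit, so $\cF$ has
no compact leaf, and $G_1$ is not ergodic on $S^1$, so $f$ is not ergodic.
\end{proof}

\end{document}
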